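\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand*{\emp}{\widehat{M}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\e}{\mathsf{e}}
\newcommand*{\h}{\mathsf{h}}
\newcommand*{\BRW}{\mathsf{BRW}}
\newcommand*{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Phase transitions for the R\'enyi entropies of branching random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the R\'enyi entropies, of every order $\alpha\neq1$, of the empirical distributions of a supercritical branching random walk on a countable group. For $\alpha>1$ we prove a conjecture of Brieussel, Kaiser, Kl\"otzer and Sava-Huss under the optimal moment assumption, and we identify a further phase that appears when this assumption fails. For $\alpha<1$ and finitely supported steps we find three regimes, and we give a variational formula for the intermediate one. The formula always holds on groups with rapid decay. On an arbitrary group it holds outside the intervals of branching rates that correspond to first-order phase transitions of the underlying walk. This exception is necessary: for each $\alpha<1$ we construct a Cayley graph on which the asymptotic entropy of order $\alpha$ does not exist. In particular, the number of occupied sites need not have an exponential growth rate.
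\end{abstract}

\section{Introduction}

Let $G$ be a countable group, $\mu$ a probability measure on $G$, and $\pi$ a probability measure on $\{1,2,\dots\}$ with mean $\rho\in(1,\infty)$. The branching random walk $\BRW(G,\pi,\mu)$ starts with one particle at the identity. At each time, every particle is replaced by a $\pi$-distributed number of children, each displaced by an independent $\mu$-step. We write $M_n(x)$ for the number of particles of generation $n$ at $x$, and $Z_n$ for the size of that generation. The \emph{empirical distribution} is $\emp_n=M_n/Z_n$.

Much of the work on this model concerns the set of visited points: its recurrence \cite{BP94}, its limit set \cite{SWX}, and its extreme points \cite{KKKS}. The distribution of the population over this set has been studied more recently. Kaimanovich-Woess \cite{KW} and Candellero-Hutchcroft \cite{CH} proved that $\emp_n$ converges to a random measure on the boundary, and Geldbach \cite{Gel} computed the dimension of the analogous measure for hyperbolic branching Brownian motion. Answering a question from \cite{KW}, Brieussel-Kaiser-Kl\"otzer-Sava-Huss \cite{BKKS} found the growth of the Shannon entropy $H$. If $\mu$ has finite entropy and $\pi$ has finite variance, then almost surely
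\begin{equation}\label{eq:shannon}
\lim_{n\to\infty}\frac{H(\emp_n)}{n}=\min\{\log\rho,\h\},
\end{equation}
where $\h=\lim_n H(\mu^{*n})/n$ is the Avez entropy.

Formula \eqref{eq:shannon} describes the site of a typical particle. It does not tell how many sites are occupied, or how crowded a site can be. These quantities are measured by the R\'enyi entropies
$$
H_\alpha(\nu)=\frac1{1-\alpha}\log\sum_{x:\,\nu(x)>0}\nu(x)^\alpha\quad(0\le\alpha<\infty,\ \alpha\ne1),\qquad H_\infty(\nu)=-\log\max_x\nu(x).
$$
For a single random walk, the limits $\h_\alpha=\lim_n H_\alpha(\mu^{*n})/n$ were introduced by Golubeva-Pan-Tamuz \cite{GPT}. It is conjectured in \cite{BKKS} that $H_\alpha(\emp_n)/n\to\min\{\log\rho,\h_\alpha\}$ for $\alpha>1$. For $\alpha<1$ the authors of \cite{BKKS} expect an intermediate regime, but propose no formula. We address both problems.

Let $N$ have law $\pi$, and let $p=\sup\{q\ge1:\E[N^q]<\infty\}\in[1,\infty]$.

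\begin{theorem}[Orders above one]\label{thm:above}
Let $\mu$ be any probability measure on $G$ and let $\alpha\in(1,\infty]$. The following holds almost surely.
\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item \textbf{Light tails.} If $p\ge\alpha$, then
$$\lim_{n\to\infty}\frac{H_\alpha(\emp_n)}n=\min\{\log\rho,\h_\alpha\}.$$
\item \textbf{Heavy tails.} If $p<\alpha$, then
$$\liminf_{n\to\infty}\frac{H_\alpha(\emp_n)}n=\min\Big\{\frac{1-1/p}{1-1/\alpha}\log\rho,\ \h_\alpha\Big\}.$$
The limit exists if the minimum equals $\h_\alpha$, or if $\log\Prob(N>t)/\log t$ converges as $t\to\infty$.
\end{enumerate}
\end{theorem}

On free groups of large rank, $\h_\alpha\geq\h_\infty$ is arbitrarily large for the simple random walk. Hence, for a given $\pi$, the conjecture holds for all $(G,\mu)$ if and only if $p\ge\alpha$. Under the finite variance assumption of \cite{BKKS}, it is true for $\alpha\le2$ and false for every $\alpha>2$. If $\mu$ is symmetric with spectral radius $r$, then $\h_\infty=-\log r$, and the case $\alpha=\infty$ reads
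$$
\limsup_{n\to\infty}\Big(\max_xM_n(x)\Big)^{1/n}=\max\{\rho r,\rho^{1/p}\}.
$$

For orders below one we assume that $\mu$ is finitely supported. The function
$$
\tau(\beta)=(1-\beta)\h_\beta=\lim_{n\to\infty}\frac1n\log\sum_{x:\,\mu^{*n}(x)>0}\mu^{*n}(x)^\beta,\qquad \beta\in[0,1],
$$
is convex. We write $s_+(\beta)=-\tau'(\beta+)$ and $s_-(\beta)=-\tau'(\beta-)$ for its negated one-sided derivatives, and we put $\rho_\alpha=\e^{s_+(\alpha)}$, which is at least $\e^{\h}$. If $\tau$ is not differentiable at some $\beta\in(0,1)$, we call $(s_+(\beta),s_-(\beta))$ a \emph{coexistence interval}.

\begin{theorem}[Orders below one]\label{thm:below}
Let $\mu$ be finitely supported and let $\alpha\in[0,1)$. The following holds almost surely.
\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item \textbf{Small-$\rho$ regime.} If $\rho\le\e^{\h}$, then $\lim_n H_\alpha(\emp_n)/n=\log\rho$.
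\item \textbf{Intermediate regime.} If $\e^{\h}<\rho<\rho_\alpha$, then
\begin{equation}\label{eq:formula}
\lim_{n\to\infty}\frac{H_\alpha(\emp_n)}n=\min_{\alpha\le\beta\le1}\frac{(\beta-\alpha)\log\rho+\tau(\beta)}{1-\alpha}<\min\{\log\rho,\h_\alpha\},
\end{equation}
provided that $\log\rho$ lies in no coexistence interval, or that $G$ has rapid decay. Without this proviso, the minimum over $\beta$ is still an upper bound for the upper limit.
\item \textbf{Large-$\rho$ regime.} If $\rho\ge\rho_\alpha$, then $\lim_n H_\alpha(\emp_n)/n=\h_\alpha$.
\end{enumerate}
\end{theorem}

The intermediate regime is nonempty exactly when $\h_\alpha>\h$. Groups with rapid decay include hyperbolic groups \cite{Har}, mapping class groups \cite{BM}, and groups acting properly and cocompactly on CAT(0) cube complexes \cite{CR}. On all these groups, Theorem \ref{thm:below} gives the answer for every $\rho$ and every $\alpha<1$. For $\alpha=0$ it says that generation $n$ occupies $\exp\big(n\min_{0\le\beta\le1}(\beta\log\rho+\tau(\beta))+o(n)\big)$ sites.

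The proviso in (ii) cannot be dropped. Without it the limit may not even exist, in contrast with \eqref{eq:shannon}.

\begin{theorem}[Non-existence]\label{thm:osc}
For every $\alpha\in[0,1)$ there are a solvable group $G$, a finite symmetric generating set $S$ and an integer $\rho\ge2$ with the following property. If $\mu$ is uniform on $S$ and every particle has exactly $\rho$ children, then almost surely
$$
\liminf_{n\to\infty}\frac{H_\alpha(\emp_n)}n<\limsup_{n\to\infty}\frac{H_\alpha(\emp_n)}n.
$$
\end{theorem}

\paragraph{Proof ideas.} For $\alpha>1$ we bound $\E\sum_xM_n(x)^\alpha$ by a recursion over generations, after removing unusually large families. The bound is sharp enough to give the matching lower bound as well, through the Paley-Zygmund inequality.

For $\alpha<1$ the difficulty is the lower bound. The relevant particles are exponentially rare, and we must show that they reach many different sites. Concatenating independent blocks of well-chosen steps does not achieve this, since on a general group the blocks may cancel. We instead follow the particles whose steps are typical for an ergodic equilibrium state of the subadditive potential $-(1-\beta)\log\mu^{*n}$. Such a state is provided by the variational principle of Cao-Feng-Huang \cite{CFH}, and Kingman's theorem then controls collisions. This step adapts the entropic tube and the second moment argument of \cite{BKKS} to atypical trajectories.

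In a coexistence interval, the best strategy is to follow one equilibrium state and then switch to another. That Legendre-type formulas for subadditive potentials can fail at such points is known from multifractal analysis \cite{FH}. Here the question is whether the second part of the trajectory erases what the first part has done. Rapid decay prevents this. For Theorem \ref{thm:osc} we build a group in which erasure occurs at some scales and not at others. It is a diagonal product of lamplighter groups, a device that we take from Kassabov-Pak \cite{KP} and Brieussel-Zheng \cite{BZ}.

\begin{remark}
For the simple random walk on a free group, whose Cayley graph is a tree of degree $D\ge4$, one has $\tau(\beta)=\beta\log\big(((D-1)^{1/\beta}+(D-1)^{1-1/\beta})/D\big)$ for $0<\beta\le1$; see \cite{GPT}. The number of occupied sites therefore has the same exponential rate as the population exactly when $\rho\le(D-1)^{1-2/D}$. It has the same rate as the ball of radius $n$ exactly when $\rho\ge D$.
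\end{remark}

\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes notation and assumptions, and Section \ref{sec:aux} contains three general estimates. Theorems \ref{thm:above}, \ref{thm:below} and \ref{thm:osc} are proved in Sections \ref{sec:above}, \ref{sec:below} and \ref{sec:osc}, respectively. Open questions are collected at the end.

\section{Preliminaries}\label{sec:prelim}

\textbf{Words.} Let $\Sigma$ be the support of $\mu$. For a word $w=(g_1,\dots,g_n)\in\Sigma^n$, put $P(w)=\mu(g_1)\cdots\mu(g_n)$ and $\overline w=g_1\cdots g_n\in G$. For $\Gamma\subset\Sigma^n$, put $P(\Gamma)=\sum_{w\in\Gamma}P(w)$. For $0\le j\le n$ and $u\in\Sigma^{n-j}$, we record the ways of completing $u$ to a word of $\Gamma$ in the function
\begin{equation}\label{eq:fu}
f_u(x)=\sum_{w\in\Sigma^j:\ uw\in\Gamma,\ \overline w=x}P(w),\qquad x\in G.
\end{equation}
For each $j$ we have $\sum_{u\in\Sigma^{n-j}}P(u)\|f_u\|_1=P(\Gamma)$.

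\textbf{R\'enyi entropies.} The entropy $H_\alpha(\nu)$ is nonincreasing in $\alpha$, and
\begin{equation}\label{eq:infty}
H_\infty(\nu)\le H_\alpha(\nu)\le\frac{\alpha}{\alpha-1}H_\infty(\nu),\qquad 1<\alpha<\infty.
\end{equation}
The function $t^\alpha$ is subadditive for $\alpha<1$ and superadditive for $\alpha>1$. In both cases $H_\alpha(\mu^{*n})$ is subadditive in $n$, so $\h_\alpha=\inf_nH_\alpha(\mu^{*n})/n$. For $1<\alpha<\infty$ we put $r_\alpha=\e^{-(1-1/\alpha)\h_\alpha}$. Then
\begin{equation}\label{eq:ralpha}
\|\mu^{*n}\|_\alpha\le r_\alpha^n\qquad\text{and}\qquad\|\mu^{*n}\|_\alpha=r_\alpha^n\e^{-o(n)}.
\end{equation}
Now let $\Sigma$ be finite. Since $\mu^{*n}\ge(\min_\Sigma\mu)^n$ on its support, $\tau$ is a limit of convex, nonincreasing and uniformly Lipschitz functions on $[0,1]$, and it inherits these properties. Moreover $\tau(1)=0$, and exchanging two infima gives
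$$
s_-(1)=\inf_{\beta<1}\h_\beta=\inf_n\inf_{\beta<1}\frac{H_\beta(\mu^{*n})}n=\h.
$$

\textbf{Branching random walks.} We write $\lambda=\log\rho$. The \emph{word of a particle} is the sequence of steps along its ancestral line. The expected number of particles of generation $n$ with word in $\Gamma$ is $\rho^nP(\Gamma)$. In particular $\E M_n=\rho^n\mu^{*n}$.

By \emph{truncation} we mean keeping only the first $K$ children of each particle. This gives a smaller branching random walk with bounded offspring, whose mean tends to $\rho$ as $K\to\infty$. Markov's inequality, together with the Kesten-Stigum theorem \cite{KS} for the truncations, shows that $n^{-1}\log Z_n\to\lambda$ almost surely.

For $0\le\alpha<\infty$ define
$$
R_n(\alpha)=\sum_{x:\,M_n(x)>0}M_n(x)^\alpha .
$$
This quantity is at least $1$. It is invariant under left translations, and it cannot increase when particles are removed. For $\alpha\neq1$ we have almost surely
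\begin{equation}\label{eq:HR}
\frac{H_\alpha(\emp_n)}n=\frac{n^{-1}\log R_n(\alpha)-\alpha\lambda}{1-\alpha}+o(1).
\end{equation}

\textbf{Assumptions.} The first assumption below is in force throughout. The others are used only where stated.
\begin{enumerate}[label=(A\arabic*)]
\setlength\itemsep{0em}
\item\label{A1} Every particle has at least one child, and $1<\rho<\infty$.
\item\label{A2} The support $\Sigma$ is finite.
\item\label{A3} The group $G$ is finitely generated and has \emph{rapid decay}: there is a polynomial $Q$ such that $\|f*g\|_2\le Q(\ell)\|f\|_2\|g\|_2$ whenever $f$ is supported in the ball of radius $\ell$.
\end{enumerate}

\section{Auxiliary results}\label{sec:aux}

The first lemma is the usual way of using the early generations to make an unlikely event almost sure.

\begin{lemma}\label{lem:amp}
Let $0\le\alpha<\infty$.
\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
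\item Let $\eps>0$, and suppose that $\Prob(R_n(\alpha)\ge y_n)\ge\e^{-\eps n}$ for all $n$ in a set $\mathcal N$ of positive integers. Then almost surely $R_{n+k}(\alpha)\ge y_n$ for all large $n\in\mathcal N$ and all $k\ge2\eps n/\lambda$.
\item Suppose that for every $\eps>0$ we have $\Prob(R_n(\alpha)\ge\e^{(c-\eps)n})\ge\e^{-\eps n}$ for all large $n$. Then $\liminf_nn^{-1}\log R_n(\alpha)\ge c$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the first $k$ generations, $R_{n+k}(\alpha)$ dominates each of $Z_k$ independent copies of $R_n(\alpha)$. If $k\ge2\eps n/\lambda$, then $\e^{-\eps n}\ge\rho^{-k/2}$, and so for $n\in\mathcal N$
$$
\Prob\big(R_{n+k}(\alpha)<y_n,\ Z_k\ge\rho^{3k/4}\big)\le\exp(-\rho^{k/4}).
$$
Each $k$ occurs with at most $\lambda k/(2\eps)$ values of $n$, so these bounds are summable. Since $Z_k\ge\rho^{3k/4}$ eventually, (i) follows from the Borel-Cantelli lemma. For (ii), write a large integer $m$ as $n+k$ with $n=\lfloor m/(1+2\eps/\lambda)\rfloor$, apply (i), and let $\eps\to0$.
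\end{proof}

Next we need a form of Rosenthal's inequality \cite{Ros} with leading constant close to $1$.

\begin{lemma}\label{lem:ros}
For $1<\alpha<\infty$ and $\eps>0$ there is a constant $C$ such that, for any finite family of independent nonnegative random variables $\xi_i$,
$$
\E\Big[\Big(\sum_i\xi_i\Big)^\alpha\Big]\le(1+\eps)\sum_i\E[\xi_i^\alpha]+C\Big(\sum_i\E\xi_i\Big)^\alpha.
$$
\end{lemma}

\begin{proof}
We may assume that all $\E[\xi_i^\alpha]$ are finite. Let $T=\sum_i\xi_i$ and $\delta\in(0,1)$. There is $C_1=C_1(\alpha,\delta)$ such that $T^{\alpha-1}\le(1+\delta)\xi_i^{\alpha-1}+C_1(T-\xi_i)^{\alpha-1}$. Multiply by $\xi_i$, use the independence of $\xi_i$ and $T-\xi_i$, and sum over $i$. This gives
$$
\E[T^\alpha]\le(1+\delta)\sum_i\E[\xi_i^\alpha]+C_1\,\E[T]\,\E[T^{\alpha-1}].
$$
By Young's inequality, the last term is at most $\delta\E[T^\alpha]+C_2(\E T)^\alpha$. It remains to rearrange and take $\delta$ small.
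\end{proof}

The last lemma is the source of all our lower bounds for $\alpha<1$.

\begin{lemma}\label{lem:second}
Let $\alpha\in[0,1)$ and $\E[N^2]<\infty$. Let $\Gamma\subset\Sigma^n$ be nonempty, and put $A=\rho^nP(\Gamma)$ and $C_n=(n+1)\E[N^2]/\rho^2$. Suppose that the functions \eqref{eq:fu} satisfy
$$
\rho^j\|f_u\|_1\le U\qquad\text{and}\qquad\rho^j\|f_u\|_2^2\le V\|f_u\|_1
$$
for all $0\le j\le n$ and $u\in\Sigma^{n-j}$. Then
$$
\Prob\Big(R_n(\alpha)\ge\frac A2\Big(\frac{16\,C_n^2\,UV}{A}\Big)^{\alpha-1}\Big)\ge\frac{A}{8C_nU}.
$$
\end{lemma}

\begin{proof}
Let $m(x)$ be the number of particles of generation $n$ at $x$ whose word is in $\Gamma$. Then $\E\|m\|_1=A$.

Consider the ordered pairs of particles of generation $n$ whose last common ancestor is in generation $n-j$. Their expected number is $\rho^n$ for $j=0$, and $\rho^{n+j-2}\E[N(N-1)]$ for $j\ge1$. Given the tree, the words of such a pair are $uw$ and $uw'$, where $u\in\Sigma^{n-j}$ and $w,w'\in\Sigma^j$ are independent with law $P$. Therefore
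\begin{align*}
\E\|m\|_1^2&\le\frac{\E[N^2]}{\rho^2}\sum_{j=0}^n\rho^{n+j}\sum_{u\in\Sigma^{n-j}}P(u)\|f_u\|_1^2\le C_nAU,\\
\E\|m\|_2^2&\le\frac{\E[N^2]}{\rho^2}\sum_{j=0}^n\rho^{n+j}\sum_{u\in\Sigma^{n-j}}P(u)\|f_u\|_2^2\le C_nAV.
\end{align*}
By the Paley-Zygmund inequality, $\|m\|_1\ge A/2$ with probability at least $A/(4C_nU)$. By Markov's inequality, $\|m\|_2^2>8C_n^2UV$ with probability at most $A/(8C_nU)$. Finally, if $m\neq0$, then Jensen's inequality for the convex function $t^{\alpha-1}$ gives
$$
R_n(\alpha)\ge\|m\|_1\sum_{x:\,m(x)>0}\frac{m(x)}{\|m\|_1}\,m(x)^{\alpha-1}\ge\|m\|_1\Big(\frac{\|m\|_2^2}{\|m\|_1}\Big)^{\alpha-1}.
$$
Combining the three estimates proves the lemma.
\end{proof}

\section{Orders above one}\label{sec:above}

Theorem \ref{thm:above} follows from a statement about the norms $\|M_n\|_\alpha=R_n(\alpha)^{1/\alpha}$.

\begin{theorem}\label{thm:norm}
Let $1<\alpha<\infty$. The following holds almost surely.
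\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item $\limsup_n\|M_n\|_\alpha^{1/n}\le\max\{\rho^{1/\alpha},\rho r_\alpha,\rho^{1/p}\}$.
\item $\liminf_n\|M_n\|_\alpha^{1/n}\ge\max\{\rho^{1/\alpha},\rho r_\alpha\}$.
\item $\limsup_n\|M_n\|_\infty^{1/n}\ge\rho^{1/p}$. If $\log\Prob(N>t)/\log t$ converges, the same holds for the lower limit.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Let $\alpha<\infty$. By \eqref{eq:HR}, the growth rates $\rho^{1/\alpha}$, $\rho r_\alpha$ and $\rho^{1/p}$ of $\|M_n\|_\alpha$ correspond to the values $\lambda$, $\h_\alpha$ and $\frac{1-1/p}{1-1/\alpha}\lambda$ of $H_\alpha(\emp_n)/n$, and the correspondence reverses order. Since $\|M_n\|_\alpha\ge\|M_n\|_\infty$, Theorem \ref{thm:norm} yields
$$
\liminf_{n\to\infty}\frac{H_\alpha(\emp_n)}n=\min\Big\{\lambda,\h_\alpha,\frac{1-1/p}{1-1/\alpha}\lambda\Big\},\qquad\limsup_{n\to\infty}\frac{H_\alpha(\emp_n)}n\le\min\{\lambda,\h_\alpha\}.
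$$
It also shows that the limit exists if $\log\Prob(N>t)/\log t$ converges. By \eqref{eq:infty}, these three statements pass to $\alpha=\infty$. They imply both parts of the theorem.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:norm}(i)]
Fix $q\in[1,\alpha]$ with $\E[N^q]<\infty$, and fix $B\ge1$. We prune the tree by letting each particle of generation $k$ keep only its first $\lfloor B\rho^{k/q}\rfloor$ children. Let $N_k=\min\{N,\lfloor B\rho^{k/q}\rfloor\}$, and let $M_n'$ denote the pruned population. The probability that any particle is removed is at most
\begin{equation}\label{eq:prune}
\sum_{k\ge0}\rho^k\,\Prob\big((N/B)^q>\rho^k\big)\le\frac{\rho}{\rho-1}\,\frac{\E[N^q]}{B^q}.
\end{equation}

Fix $n$, and consider a particle of generation $k\le n$ in the pruned tree, which we may place at the identity. Let $a_k$ be the expected value of $\|\cdot\|_\alpha^\alpha$ for its descendants in generation $n$. Thus $a_n=1$ and $a_0=\E\|M_n'\|_\alpha^\alpha$.

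For $k<n$, condition on the number of children of the particle, and let $\xi_i(x)$ count the descendants at $x$ that come from the $i$-th child. For each $x$ these variables are independent. They satisfy
$$
\sum_x\E[\xi_i(x)^\alpha]=a_{k+1}\qquad\text{and}\qquad\E\xi_i(x)\le\rho^{n-k}\mu^{*(n-k)}(x).
$$
We apply Lemma \ref{lem:ros} at each $x$, sum over $x$, and use \eqref{eq:ralpha}. This gives
$$
a_k\le(1+\eps)\rho\,a_{k+1}+C\,\E[N_k^\alpha]\,(\rho r_\alpha)^{\alpha(n-k)}.
$$
Since $\rho^k\E[N_k^\alpha]\le B^{\alpha-q}\E[N^q]\rho^{k\alpha/q}$, iteration yields
$$
a_0\le(1+\eps)^n\Big(\rho^n+C'\sum_{k=0}^{n-1}\rho^{k\alpha/q}(\rho r_\alpha)^{\alpha(n-k)}\Big),
$$
where $C'$ does not depend on $n$. As $q\le\alpha$ and $\eps$ is arbitrary, we obtain
\begin{equation}\label{eq:moment}
\E\|M_n'\|_\alpha^\alpha\le\e^{o(n)}\max\{\rho^{1/q},\rho r_\alpha\}^{\alpha n}.
\end{equation}
Markov's inequality and the Borel-Cantelli lemma give $\limsup_n\|M_n'\|_\alpha^{1/n}\le\max\{\rho^{1/q},\rho r_\alpha\}$ almost surely. Letting $B\to\infty$ in \eqref{eq:prune} transfers this bound to $M_n$. Finally, we let $q$ tend to $\min\{p,\alpha\}$.
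\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:norm}(ii)]
Since $M_n$ is integer valued, $\|M_n\|_\alpha\ge Z_n^{1/\alpha}$. It remains to treat the case $\rho r_\alpha>\rho^{1/\alpha}$. This inequality survives truncation at a high level, so we may assume that $N$ is bounded. For $q=\alpha$ and large $B$, nothing is then pruned in the previous proof. Put $X=\|M_n\|_\alpha$. By \eqref{eq:moment}, Jensen's inequality and \eqref{eq:ralpha},
$$
\E[X^\alpha]\le\e^{o(n)}(\rho r_\alpha)^{\alpha n}\qquad\text{and}\qquad\E X\ge\|\E M_n\|_\alpha=\e^{-o(n)}(\rho r_\alpha)^n.
$$
H\"older's inequality gives $\frac12\E X\le\E[X^\alpha]^{1/\alpha}\,\Prob(X\ge\frac12\E X)^{1-1/\alpha}$. Hence $\Prob(X\ge\frac12\E X)\ge\e^{-o(n)}$, and Lemma \ref{lem:amp}(ii) applies with $c=\alpha\log(\rho r_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}(iii)]
We may assume $p<\infty$. Let $q>p$, and choose $\delta>0$ with $q(1-\delta)>p$. The set
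$$
\mathcal K=\big\{k:\Prob(N>\rho^{k/q})\ge\rho^{-(1-\delta)k}\big\}
$$
is infinite, since otherwise $\Prob(N>t)=O(t^{-q(1-\delta)})$, contrary to the definition of $p$. If $\log\Prob(N>t)/\log t$ converges, then its limit is $-p$, and $\mathcal K$ contains all large integers.

Fix $g\in\Sigma$, and let $k\in\mathcal K$ be large. With probability at least $\frac12\rho^{-(1-\delta)k}$, a given particle has at least $\frac12\mu(g)\rho^{k/q}$ children that take the step $g$. These children share a site. Therefore
$$
\Prob\Big(\|M_{k+1}\|_\infty<\tfrac12\mu(g)\rho^{k/q},\ Z_k\ge\rho^{(1-\delta/2)k}\Big)\le\exp\big(-\tfrac12\rho^{\delta k/2}\big).
$$
We conclude by the Borel-Cantelli lemma, letting $q$ decrease to $p$.
\end{proof}

\section{Orders below one}\label{sec:below}

In this section we assume \ref{A2} and fix $\alpha\in[0,1)$.

\subsection{Admissible pairs}

We look for sets of words that have probability about $\e^{-nI}$, and that put mass at most about $\e^{-ns}$ on a site. A pair $(s,I)\in[0,\infty)^2$ is \emph{admissible} if, for every $\eps>0$ and all large $n$, there is $\Gamma\subset\Sigma^n$ such that
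\begin{equation}\label{eq:adm}
P(\Gamma)\ge\e^{-nI-\eps n},\qquad\|f_u\|_1\le\e^{-jI+\eps n},\qquad\|f_u\|_2^2\le\e^{-js+\eps n}\|f_u\|_1
\end{equation}
for all $0\le j\le n$ and $u\in\Sigma^{n-j}$. This notion depends only on $(G,\mu)$, and the admissible pairs form a closed set.

\begin{lemma}\label{lem:lower}
If $(s,I)$ is admissible, then almost surely
$$
\liminf_{n\to\infty}\frac{\log R_n(\alpha)}n\ge\lambda-I-(1-\alpha)\max\{\lambda-s,0\}.
$$
\end{lemma}

\begin{proof}
Denote the right-hand side by $c$. It is continuous in $\lambda$, so by truncation we may assume that $N$ is bounded. We may also assume $I<\lambda$, since otherwise $c\le0$. By \eqref{eq:adm}, Lemma \ref{lem:second} applies with
$$
A\ge\e^{n(\lambda-I-\eps)},\qquad U=\e^{n(\lambda-I+\eps)},\qquad V=\e^{n(\max\{\lambda-s,0\}+\eps)}.
$$
It gives $\Prob(R_n(\alpha)\ge\e^{(c-5\eps)n})\ge\e^{-3\eps n}$ for all large $n$. Now use Lemma \ref{lem:amp}(ii).
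\end{proof}

The next theorem supplies the admissible pairs that we need.

\begin{theorem}\label{thm:adm}
The pair $\big(s,(1-\beta)s-\tau(\beta)\big)$ is admissible in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item $\beta\in[0,1)$ and $s=s_+(\beta)$, or $\beta\in(0,1]$ and $s=s_-(\beta)$.
\item Assumption \ref{A3} holds, $\beta\in(0,1)$ and $s_+(\beta)<s<s_-(\beta)$.
\end{enumerate}
\end{theorem}

We first deduce Theorem \ref{thm:below}.

\begin{proof}[Proof of Theorem \ref{thm:below}]
Put $\Phi(\beta)=\beta\lambda+\tau(\beta)$. By \eqref{eq:HR}, our task is to compare $n^{-1}\log R_n(\alpha)$ with $\min_{[\alpha,1]}\Phi$.

Let $\beta\in[\alpha,1]$. Since $M_n$ is integer valued, $R_n(\alpha)\le R_n(\beta)$. By concavity, $\E R_n(\beta)\le\sum_x(\rho^n\mu^{*n}(x))^\beta$, where the sum is over the support of $\mu^{*n}$. Markov's inequality and the Borel-Cantelli lemma then give
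$$
\limsup_{n\to\infty}\frac{\log R_n(\alpha)}n\le\min_{[\alpha,1]}\Phi\qquad\text{almost surely}.
$$
For the lower bounds we combine Lemma \ref{lem:lower} with Theorem \ref{thm:adm}.

\textit{(i)} Let $\lambda\le\h$. Taking $\beta=1$ shows that $(\h,0)$ is admissible. This pair gives the lower bound $\lambda=\Phi(1)$.

\textit{(ii)} Let $\h<\lambda<s_+(\alpha)$. Then $\Phi'(\alpha+)<0<\Phi'(1-)$. So $\Phi$ attains its minimum at some $\beta\in(\alpha,1)$, and the minimum is smaller than both $\Phi(\alpha)$ and $\Phi(1)$. This is the strict inequality in \eqref{eq:formula}. Minimality means that $s_+(\beta)\le\lambda\le s_-(\beta)$. Under either of the two hypotheses, the pair $(\lambda,(1-\beta)\lambda-\tau(\beta))$ is therefore admissible. It gives the lower bound $\beta\lambda+\tau(\beta)=\Phi(\beta)$.

\textit{(iii)} Let $\lambda\ge s$, where $s=s_+(\alpha)$. The pair $(s,(1-\alpha)s-\tau(\alpha))$ gives the lower bound
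$$
\lambda-(1-\alpha)s+\tau(\alpha)-(1-\alpha)(\lambda-s)=\Phi(\alpha).
$$
By \eqref{eq:HR}, the value $\Phi(\alpha)$ corresponds to the entropy $\h_\alpha$.
\end{proof}

\subsection{Equilibrium states}

We use the subadditive variational principle \cite{CFH} in the following special case. Let $T$ be the shift on $\Sigma^{\Z}$. Let $\varphi_n$ be real functions of the coordinates $g_1,\dots,g_n$ such that $\varphi_{n+m}\le\varphi_n+\varphi_m\circ T^n$. Then
\begin{equation}\label{eq:CFH}
\lim_{n\to\infty}\frac1n\log\sum_{w\in\Sigma^n}\e^{\varphi_n(w)}=\sup_\eta\Big(h_{\mathrm{KS}}(\eta)+\lim_{n\to\infty}\frac1n\int\varphi_n\,d\eta\Big),
\end{equation}
where $\eta$ ranges over the $T$-invariant probability measures and $h_{\mathrm{KS}}$ is the Kolmogorov-Sinai entropy. The functional on the right is affine and upper semicontinuous. The supremum is therefore attained at an ergodic measure.

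\begin{proof}[Proof of Theorem \ref{thm:adm}(i)]
The convex function $\tau$ is differentiable at all but countably many points, and its one-sided derivatives are limits of derivatives at such points. Since $\tau$ is continuous and the admissible pairs form a closed set, we may assume that $\beta\in(0,1)$ and that $\tau'(\beta)$ exists.

For $w\in\Sigma^n$ put $F(w)=-\log\mu^{*n}(\overline w)$. The inequality $\mu^{*(n+m)}(xy)\ge\mu^{*n}(x)\mu^{*m}(y)$ says that $F(ww')\le F(w)+F(w')$. For an invariant measure $\eta$, define
$$
s(\eta)=\lim_{n\to\infty}\frac1n\int F(g_1,\dots,g_n)\,d\eta,\qquad I(\eta)=-h_{\mathrm{KS}}(\eta)-\int\log\mu(g_1)\,d\eta .
$$
Both numbers are nonnegative. For $b\in[0,1]$, the potential $\varphi_n=(1-b)F+\log P$ is subadditive, and $\sum_w\e^{\varphi_n(w)}=\sum_x\mu^{*n}(x)^b$. So \eqref{eq:CFH} reads
$$
\tau(b)=\max_\eta\big((1-b)s(\eta)-I(\eta)\big).
$$
Let $\eta$ be an ergodic maximizer for $b=\beta$, and write $s=s(\eta)$ and $I=I(\eta)$. The affine function $b\mapsto(1-b)s-I$ lies below $\tau$ and touches it at $\beta$. Hence $s=-\tau'(\beta)$ and $I=(1-\beta)s-\tau(\beta)$. It remains to show that $(s,I)$ is admissible.

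Write $\eta[w]$ for the measure of the cylinder given by a word $w$, and let $w_j=(g_{-j+1},\dots,g_0)$. We apply the theorems of Kingman, Shannon-McMillan-Breiman and Birkhoff to $T^{-1}$. They show that, $\eta$-almost surely,
$$
\frac{F(w_j)}j\to s\qquad\text{and}\qquad\frac1j\log\frac{\eta[w_j]}{P(w_j)}\to I.
$$
Fix $\eps>0$. Call a word $w$ of length $j$ \emph{typical} if
$$
|F(w)-js|\le\eps j+K\qquad\text{and}\qquad\Big|\log\frac{\eta[w]}{P(w)}-jI\Big|\le\eps j+K.
$$
We choose $K$ so large that, with $\eta$-probability at least $1/2$, all the words $w_j$ are typical.

Let $\Gamma\subset\Sigma^n$ consist of the words all of whose suffixes are typical. Then $\sum_{w\in\Gamma}\eta[w]\ge1/2$, and so $P(\Gamma)\ge\frac12\e^{-nI-\eps n-K}$. For $u\in\Sigma^{n-j}$, only typical words $w$ contribute to \eqref{eq:fu}. Each of them satisfies $P(w)\le\e^{-jI+\eps j+K}\eta[w]$, and therefore
$$
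\|f_u\|_1\le\e^{-jI+\eps j+K}.
$$
If $f_u(x)>0$, then $x=\overline w$ for a typical word $w$, and therefore
$$
f_u(x)\le\mu^{*j}(x)\le\e^{-js+\eps j+K}.
$$
Since $\|f_u\|_2^2\le\|f_u\|_\infty\|f_u\|_1$, we obtain \eqref{eq:adm} for all large $n$, with $2\eps$ in place of $\eps$.
\end{proof}

\subsection{Groups with rapid decay}

\begin{proof}[Proof of Theorem \ref{thm:adm}(ii)]
Let $s_1=s_+(\beta)$, $s_2=s_-(\beta)$ and $I_i=(1-\beta)s_i-\tau(\beta)$. Then $s_1<s_2$ and $I_1<I_2$, and both pairs $(s_i,I_i)$ are admissible by part (i). Write $s=\theta s_1+(1-\theta)s_2$ with $\theta\in(0,1)$, and put
$$I=\theta I_1+(1-\theta)I_2=(1-\beta)s-\tau(\beta).$$
Let $n_1=\lfloor\theta n\rfloor$ and $n_2=n-n_1$. Choose $\Gamma_i\subset\Sigma^{n_i}$ satisfying \eqref{eq:adm} for $(s_i,I_i)$, and denote the associated functions by $f^{(i)}_u$. Let $\Gamma$ consist of all words of $\Gamma_1$ followed by a word of $\Gamma_2$. Then $P(\Gamma)\ge\e^{-nI-\eps n-I_2}$.

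Let $u\in\Sigma^{n-j}$, and put $j_2=\min\{j,n_2\}$ and $j_1=j-j_2$. If $j\le n_2$, then $f_u$ is either zero or one of the functions $f^{(2)}_{u'}$. If $j>n_2$, then $f_u=f^{(1)}_u*f^{(2)}_\emptyset$, and the first factor is supported in a ball of radius $O(n)$. In the latter case the $\ell^1$-norms multiply, and \ref{A3} bounds the $\ell^2$-norm. In both cases
$$
\|f_u\|_1\le\e^{-j_1I_1-j_2I_2+\eps n},\qquad\|f_u\|_2^2\le n^{O(1)}\,\e^{-j_1s_1-j_2s_2+\eps n}\|f_u\|_1.
$$
Now $j_2\ge jn_2/n\ge(1-\theta)j$. Hence $j_1I_1+j_2I_2\ge jI$ and $j_1s_1+j_2s_2\ge js$. This proves \eqref{eq:adm} for all large $n$, with $2\eps$ in place of $\eps$.
\end{proof}

\section{A Cayley graph without asymptotic R\'enyi entropy}\label{sec:osc}

In this section we prove Theorem \ref{thm:osc}. The walk drives three lamplighters and has frequent steps and rare steps. A rare step writes more lamps than a frequent one. However, a trajectory that uses both kinds of steps must reverse the direction of one lamplighter, which then overwrites its own lamps. At some scales this loss cancels the whole gain from the rare steps. At other scales the group retains part of the overwritten information.

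\subsection{The group and the walk}

Fix $\alpha\in[0,1)$. Choose $d\in(0,1)$ so small that
$$
\theta:=\frac d{1+2d}>\alpha d,
$$
and then a prime $q$ so large that $(\theta-\alpha d)\log q>11$. Note that $\theta<1/3$.

Let $\mathcal H$ be the group of upper unitriangular $3\times3$ matrices over $\F_q$. For $i,j\in\F_q$, let $\mathsf A(j)=\mathrm{Id}+jE_{12}$ and $\mathsf B(i)=\mathrm{Id}+iE_{23}$. Then
\begin{equation}\label{eq:heis}
\mathsf B(i)\mathsf A(j)\mathsf B(i')=\mathrm{Id}+jE_{12}+(i+i')E_{23}+ji'E_{13}.
\end{equation}
If $j\ne0$, this matrix determines both $i$ and $i'$.

An element of a wreath product consists of a lamp configuration and a cursor position. We use the lamplighter group $\Lambda=\F_q^2\wr\Z$ and a sequence of finite groups $W_\ell$, defined recursively by $k_1=2$ and
$$
W_\ell=\mathcal H\wr(\Z/2k_\ell^2\Z),\qquad m_\ell=\#(W_1\times\dots\times W_\ell),\qquad k_{\ell+1}=2m_\ell.
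$$
In each of these groups we single out elements $t$, $a(j)$ and $b(i)$, described by the effect of right multiplication.
\begin{itemize}
\setlength\itemsep{0em}
\item In every group, $t$ moves the cursor from $z$ to $z+1$.
\item In $\Lambda$, the elements $a(j)$ and $b(i)$ add $(j,0)$ and $(0,i)$, respectively, to the lamp at the cursor $z$.
\item In $W_\ell$, the element $a(j)$ multiplies the lamp at $z$ on the right by $\mathsf A(j)$. The element $b(i)$ multiplies the lamp at $z+k_\ell$ on the right by $\mathsf B(i)$.
\end{itemize}
Let $\Delta\le\Lambda\times\prod_\ell W_\ell$ be generated by the corresponding diagonal elements, which we again call $t$, $a(j)$ and $b(i)$. Every factor has derived length at most $3$, so $\Delta$ is solvable. The elements $a(j)$ and $b(i)$ commute in $\Delta$. Hence the sets of forward and backward moves,
$$
D^+=\{a(j)b(i)t:i,j\in\F_q\},\qquad D^-=\{t^{-1}a(j)b(i):i,j\in\F_q\},
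$$
are inverse to each other. Each has $q^2$ elements.

We say that the forward move $a(j)b(i)t$ from $z$ to $z+1$, and the backward move $t^{-1}a(j)b(i)$ from $z+1$ to $z$, both \emph{write $(j,i)$ on the edge $z$}. In $\Lambda$, this adds $(j,i)$ to lamp $z$. In $W_\ell$, it multiplies lamp $z$ by $\mathsf A(j)$ and lamp $z+k_\ell$ by $\mathsf B(i)$. A sequence of moves in a single direction writes on each edge at most once, so it is determined by its product.

In $\Delta^3$ we define
$$
S_1^\pm=D^\pm\times D^\pm\times\{e\},\qquad S_2^\pm=D^\pm\times D^\mp\times D^\pm.
$$
The elements of $S_1=S_1^+\cup S_1^-$ are the \emph{frequent} steps, and those of $S_2=S_2^+\cup S_2^-$ are the \emph{rare} steps. We have $\#S_1=2q^4$ and $\#S_2=2q^6$. Let $\kappa=\lceil q^{2+2d}\rceil$, and set
$$
S=\big(S_1\times\Z/\kappa\Z\big)\cup\big(S_2\times\{0\}\big),\qquad G=\langle S\rangle\le\Delta^3\times\Z/\kappa\Z,\qquad\rho=\lfloor q^{4+d}\rfloor.
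$$
The set $S$ is finite and symmetric, and $G$ is solvable. Every particle has exactly $\rho$ children.

Projecting the population from $G$ to $\Delta^3$ changes $R_n(\alpha)$ by a factor of at most $\kappa$. From now on we therefore work in $\Delta^3$. The projected step is uniform on $S_2$ with probability $\gamma=q^2/(\kappa+q^2)$, and uniform on $S_1$ otherwise. Note that
\begin{equation}\label{eq:param}
\tfrac13q^{-2d}\le\gamma\le\min\{\tfrac12,q^{-2d}\},\qquad\max\{q^4,\tfrac12q^{4+d}\}\le\rho\le q^{4+d}.
\end{equation}

\begin{lemma}\label{lem:bad}
Almost surely, $\liminf_nn^{-1}\log R_n(\alpha)\le(4+\alpha d)\log q+\log3$.
\end{lemma}

\begin{lemma}\label{lem:good}
Almost surely, $\limsup_nn^{-1}\log R_n(\alpha)\ge(4+\theta)\log q-9$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
By the choice of $q$, the bound in Lemma \ref{lem:good} exceeds the bound in Lemma \ref{lem:bad}. The theorem follows from \eqref{eq:HR}.
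\end{proof}

\subsection{Scales at which lamps are overwritten}

\begin{proof}[Proof of Lemma \ref{lem:bad}]
Let $n=m_\ell$. Consider a product in $\Delta$ of at most $n$ moves, and let $\ell'>\ell$, so that $k_{\ell'}\ge2n$. In $W_{\ell'}$, the factors $\mathsf A$ are applied at sites in $[-n,n)$, and the factors $\mathsf B$ at sites in $[k_{\ell'}-n,k_{\ell'}+n)$. These two intervals embed disjointly in $\Z/2k_{\ell'}^2\Z$. Hence the $W_{\ell'}$-component of the product is determined by its $\Lambda$-component. It follows that at most $m_\ell^3=n^3$ products of $n$ steps in $\Delta^3$ have a given image in $\Lambda^3$.

Call a word of $n$ steps \emph{regular} if it has at most $n/2$ rare steps. For $c=1,2,3$, let $L_c$ be the difference between the largest and the smallest position of the $c$-th cursor. We claim that a regular word satisfies
\begin{equation}\label{eq:range}
L_1+L_2+L_3\le2n.
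\end{equation}
The cursor travels from one of its extreme positions to the other. So there is a sign $\sigma_c$ such that $L_c$ is at most the number of steps moving cursor $c$ in direction $\sigma_c$. We count how often each step contributes to these three numbers.
\begin{itemize}
\setlength\itemsep{0em}
\item Suppose $\sigma_1=\sigma_2$. A frequent step contributes at most twice. A rare step moves the first two cursors in opposite directions, so it also contributes at most twice.
\item Suppose $\sigma_1\ne\sigma_2$. A frequent step contributes once, and a rare step at most three times.
\end{itemize}
In both cases \eqref{eq:range} follows.

The image of a word in $\Lambda^3$ is specified by the extreme and final positions of the three cursors, and by $L_1+L_2+L_3$ lamps with values in $\F_q^2$. So the particles with regular words occupy at most $n^3(2n+1)^9q^{4n}$ sites. The expected number of other particles is at most $\rho^n2^n\gamma^{n/2}\le2^nq^{4n}$, by \eqref{eq:param}. Almost surely their number is eventually at most $3^nq^{4n}$. By subadditivity and concavity of $t^\alpha$, for all large $\ell$,
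$$
R_n(\alpha)\le\big(n^3(2n+1)^9q^{4n}\big)^{1-\alpha}\rho^{\alpha n}+3^nq^{4n}.
$$
Since $\rho\le q^{4+d}$, the lemma follows.
\end{proof}

\subsection{Scales at which lamps are remembered}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Let $k=k_\ell$ and $n=k^2$, with $\ell$ large. Put $n_2=\lfloor\theta n\rfloor$ and $n_1=n-n_2$, so that $k<n_2<n_1$. Consider the words made of $n_1$ steps from $S_1^+$ followed by $n_2$ steps from $S_2^+$. The first and third cursors move only forward. The second cursor first moves forward and writes values $(j_z,i_z)$ on the edges $0\le z<n_1$. It then moves backward and writes values $(j_z',i_z')$ on the edges of $J=[n_1-n_2,n_1)$.

Let $\Gamma$ be the set of such words with $j_z+j_z'\ne0$ for all $z\in J$. Then
$$
P(\Gamma)=\Big(\frac{1-\gamma}2\Big)^{n_1}\Big(\frac\gamma2\Big)^{n_2}\Big(1-\frac1q\Big)^{n_2}\ge4^{-n}\gamma^{n_2}.
$$

We claim that \emph{at most $q^{n_2+k}$ words of $\Gamma$ have a given product}. The product determines all moves of the first and third cursors. In the second coordinate, its $\Lambda$-component determines $(j_z,i_z)$ for $z\notin J$, and the sums $j_z+j_z'$ and $i_z+i_z'$ for $z\in J$.

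Now suppose that both $z$ and $y=z+k$ lie in $J$, and look at lamp $y$ of $W_\ell$. There is no wrapping around, since $n+k<2k^2$. So this lamp changes only when the cursor crosses edge $z$ or edge $y$, and these crossings occur in the order $z,y,y,z$. Its final value is
$$
\mathsf B(i_z)\,\mathsf A(j_y+j_y')\,\mathsf B(i_z').
$$
By \eqref{eq:heis}, this determines $i_z$ and $i_z'$. The only values that remain free are the $j_z$ for $z\in J$, and the $i_z$ for the last $k$ edges of $J$. This proves the claim.

We now check the hypotheses of Lemma \ref{lem:second}. By \eqref{eq:param} and the identity $d-2d\theta=\theta$,
$$
A=\rho^nP(\Gamma)\ge4^{-n}\rho^n\gamma^{n_2}\ge24^{-n}q^{(4+\theta)n}.
$$
Let $u\in\Sigma^{n-j}$. We have $\|f_u\|_1\le\gamma^{\min\{j,n_2\}}$ and $\rho\gamma\ge1$. So we may take $U=\rho^n\gamma^{n_2}$, which is at most $4^nA$.

A given frequent step has probability at most $q^{-4}$, and a given rare step has probability at most $q^{-6-2d}$. If $j\le n_2$, then a completion of $u$ lies in $(S_2^+)^j$ and is determined by its product. Hence $\rho^j\|f_u\|_\infty\le(\rho q^{-6-2d})^j\le1$. If $j>n_2$, the claim gives
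$$
\rho^j\|f_u\|_\infty\le q^{(4+d)j}\,q^{-4(j-n_2)}\,q^{-(6+2d)n_2}\,q^{n_2+k}=q^{dj-(1+2d)n_2+k}\le q^{k+3},
$$
because $(1+2d)\theta=d$. So we may take $V=q^{k+3}$, which is $\e^{o(n)}$.

Since $C_n=n+1$, Lemma \ref{lem:second} shows that for all large $\ell$
$$
\Prob\big(R_n(\alpha)\ge100^{-n}q^{(4+\theta)n}\big)\ge5^{-n}.
$$
We apply Lemma \ref{lem:amp}(i) with $\eps=\log5$. Using $\lambda\ge4\log q$, we obtain almost surely
$$
\limsup_{n\to\infty}\frac{\log R_n(\alpha)}n\ge\frac{(4+\theta)\log q-\log100}{1+2\log5/\lambda}\ge(4+\theta)\log q-\log100-\tfrac52\log5.
$$
The last two terms sum to more than $-9$, which completes the proof.
\end{proof}

\subsection*{Comments and open questions}

\textbf{Coexistence intervals.} By Theorem \ref{thm:below}, the value $\log\rho$ of Section \ref{sec:osc} lies in a coexistence interval. So $\beta\mapsto\h_\beta$ can fail to be differentiable in $(0,1)$, even for a simple random walk. Our example relies on an infinite sequence of scales. Does $\lim_nH_\alpha(\emp_n)/n$ exist for every finitely supported walk on a finitely presented group, or on a linear group?

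\textbf{Beyond rapid decay.} Assumption \ref{A3} was used only to join two families of words without creating too many collisions. Does \eqref{eq:formula} hold throughout the intermediate regime for every non-elementary finitely supported walk on an acylindrically hyperbolic group?

\textbf{Infinite support.} Theorem \ref{thm:above} allows any step distribution, whereas Theorem \ref{thm:below} requires finite support. For general $\mu$, the function $\tau$ may be infinite on part of $[0,1]$, and single long jumps then compete with the strategies of Section \ref{sec:below}. We have not treated this case.

\end{document}
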